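\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\newcommand{\Kbar}{\bar K}
\newcommand{\bn}{\bm{n}}
\newcommand{\bc}{\bm{c}}
\newcommand{\tr}{{\sf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}

\title{$\gamma^*\to\gamma\pi^0\eta$ near the $\phi(1020)$ beyond the isospin
limit:\\ an Omn\`es representation with two kaon thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing Omn\`es representations of $\phi\to\gamma\pi^0\eta$ and
$\phi\to\gamma\pi\pi$ assume isospin symmetry. Near the $K\Kbar$ thresholds
they therefore miss terms of order $(m^2_{K^0}-m^2_{K^+})^{1/2}$. We remove
this restriction without adding any fit parameter. The coupled-channel
Muskhelishvili problem with two kaon thresholds is reduced exactly to the
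symmetric solutions and a Fredholm equation with a regular scalar kernel.
Unitarity, the left-hand cuts and Low's theorem are all preserved. Near the
thresholds the solution takes a closed form. Under stated analyticity and
smoothness conditions, we prove that the unknown isospin violating elements of
the $T$-matrix change it only by terms linear in the symmetry breaking. The
Coulomb correction to the kaon loop is obtained at leading non-relativistic
order. The effect of the mass splitting on the $\pi^0\eta$ amplitude is
proportional to the $\phi\to\gamma K^0\Kbar^0$ amplitude and can thus be
bounded from experiment. Averaged over the part of the last KLOE bin above the
$K^0\Kbar^0$ threshold, it is below 7\% of the measured amplitude.
\end{abstract}

\tableofcontents

\section{Introduction}
The dispersive evaluations of the $f_0(980)$ and $a_0(980)$ contributions to
the muon $g-2$~\cite{DHS,DDV} rest on coupled-channel Omn\`es representations
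of two-photon amplitudes. The radiative decays of the $\phi(1020)$ test such
representations at a timelike virtuality. Moussallam~\cite{M} derived a
two-channel representation for $\phi\to\gamma\pi^0\eta$ which has the correct
complex left-hand cuts and obeys Low's theorem~\cite{Low}. With two subtraction
constants, and a $T$-matrix taken from $\gamma\gamma$ data~\cite{LM}, it
describes 47 of the 49 bins of the KLOE spectrum~\cite{KLOE}. Hoid, Danilkin
and Vanderhaeghen~\cite{HDV} have since treated the isoscalar mode
$\phi\to\gamma\pi^0\pi^0$ in a similar way.

Both analyses assume isospin symmetry. This is least accurate near the
$K^+K^-$ and $K^0\Kbar^0$ thresholds, which is where the two resonances lie.
The two phase-space factors differ there by up to $0.13$, because the breaking
scales like the square root of
\begin{equation}
\Delta=m^2_{K^0}-m^2_{K^+}=3.90\cdot10^{-3}\ \hbox{GeV}^2\ .
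\end{equation}
The two KLOE bins left out of the fit in ref.~\cite{M}, and poorly described by
it, are in this region. Isospin breaking was proposed there as a possible
explanation. It was not included, because it calls for a six-channel $T$-matrix
whose elements cannot all be fixed without a model.

The threshold enhancement of $a_0$--$f_0$ mixing was discovered in
ref.~\cite{ADS}. Its role in the $\phi$ decays has been debated within
resonance and chiral unitary models~\cite{CK,AK,Oller}, and a six-channel model
was built in ref.~\cite{HKP}. With contact interactions, which have no
left-hand cut, the splitting is resummed algebraically (see~\cite{Dong} for a
recent account). On the dispersive side, it was included to first order in
isospin breaking in the Khuri-Treiman equations for $\eta\to3\pi$~\cite{AM},
and the pion mass difference has been built into the Roy equations~\cite{CCR}.
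We know of no Omn\`es representation of the radiative amplitudes with separate
kaon thresholds.

We construct one here, for any number of two-body channels and arbitrary
left-hand discontinuities. It contains the representations of
refs.~\cite{M,HDV} as its limit $\Delta=0$, has the same subtraction constants,
and also describes $\phi\to\gamma K^0\Kbar^0$ with the correct threshold. We
then show that the undetermined elements of the six-channel matrix do not
affect the enhanced terms. The isospin breaking error is thereby reduced from
$O(\sqrt{m_d-m_u})$ to $O(m_d-m_u)$, uniformly across both thresholds. The
method borrows from the $N/D$ perturbation theory of Dashen and
Frautschi~\cite{DF} and from the use of Omn\`es-dressed self-energies
in~\cite{Hanhart}. The kernel that appears is of the integrable type studied
in~\cite{IIKS}.

The exact representation is derived in sec.~\ref{sec:general}. In
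sec.~\ref{sec:threshold} we obtain its closed form near the thresholds, prove
that this form is model independent, and add the Coulomb interaction. The KLOE
measurements are discussed in sec.~\ref{sec:exp}. The work is analytic and no
new fit is performed.

\section{General formalism}\label{sec:general}
\subsection{Partial waves and unitarity relations}
With the conventions of ref.~\cite{M}, we collect the $S$-waves with helicities
$++$ into a vector $F=(l,k^1,f,k^0)^\tr$. Its entries refer to the final states
$\pi^0\eta$, $(K\Kbar)_{I=1}$, $(\pi\pi)_{I=0}$ and $(K\Kbar)_{I=0}$. Further
channels, such as $(\pi\pi)_{I=2}$ or $\eta\eta$, may be appended without
changing what follows. The charged and neutral kaon amplitudes are
$k_c=\bc\cdot F$ and $k_n=\bn\cdot F$, with
\begin{equation}
\bc=-\frac{1}{\sqrt2}(0,1,0,1)^\tr,\qquad \bn=\frac{1}{\sqrt2}(0,1,0,-1)^\tr\ .
\end{equation}
The dot product involves no complex conjugation. We write $s_c=4m^2_{K^+}$,
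$s_n=4m^2_{K^0}$ and $\sigma_{c,n}=\sqrt{1-s_{c,n}/s}$, each factor being set
to zero below its threshold. Low's theorem requires
\begin{equation}\label{eq:low}
F(s)-B(s)\,\bc=O(s-q^2),\qquad
B(s)=\frac{2eg}{s-q^2}\Big(s_c\,\frac{\artanh\sigma_c}{\sigma_c}-q^2\Big),
\end{equation}
where $B$ is the Born amplitude, $g=g_{\phi K^+K^-}$ and $q^2\simeq m^2_\phi$.
As in~\cite{M}, a small positive imaginary part of $q^2$ lifts the Born pole
and the $\rho$-exchange cuts off the real axis.

Let $X_\pm$ denote the values of a function on the two sides of a cut and
$\disc X=(X_+-X_-)/2i$. The $T$-matrix, the vector $F$ and the Omn\`es matrix
obey
\begin{equation}\label{eq:unit}
\begin{gathered}
\disc T=T_-\Sigma\, T_++L_T,\qquad \disc F=T_-\Sigma\, F_++L_F,\\
\disc\Omega=T_-\Sigma\,\Omega_+\ .
\end{gathered}
\end{equation}
The phase-space matrix $\Sigma$ is supported on the unitarity cut. The
crossed-channel discontinuities $L_T$, $L_F$ are supported on the left-hand
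cuts, which may be real or complex.

A bar will mark the isospin symmetric solution in which \emph{both kaons have
the mass $m_{K^+}$}. Thus $\bar T$ and $\bar\Omega$ are block diagonal, and
$\bar F$ consists of the amplitudes of refs.~\cite{M} and~\cite{HDV}. With this
choice the Born term is already the physical one, and moving the neutral
threshold is a perturbation of rank one,
\begin{equation}\label{eq:Sigma}
\Sigma=\bar\Sigma+w\,\bn\bn^\tr,\qquad w(s)=\chi(s)\,(\sigma_n-\sigma_c)\ .
\end{equation}
Here $\chi$ is a smooth function with $0\le\chi\le1$. It equals one in the
energy range of interest and vanishes above a point $s_1$, beyond which
unitarity with a few channels has no physical meaning. The support of $w$ lies
in $J=[s_c,s_1]$.

Our problem is to solve eqs.~\eqref{eq:low} and~\eqref{eq:unit} with the phase
space~\eqref{eq:Sigma}, keeping $L_T$ and $L_F$ fixed. Isospin breaking from
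other sources is considered in sec.~\ref{sec:indep}. We use the following
properties of the input.
\begin{itemize}
\item[{\bf a)}] $\bar T$ is symmetric and real-analytic. $\bar\Omega$ is
real-analytic and invertible, and has only the unitarity cut. The boundary
values on this cut are H\"older continuous.
\item[{\bf b)}] $\bar T$ and $\bar k_n$ have no left-hand singularity in a
neighbourhood of $J$. The $\rho$-exchange cuts, which do run along $J$, belong
to $\bar l$ and $\bar f$ only.
\item[{\bf c)}] The integrals~\eqref{eq:PiG} below converge and grow less than
linearly. This allows both $\bar\Omega\sim1/s$, as in~\cite{M}, and a bounded
$\bar\Omega$ with $\bar F=O(s)$, as in~\cite{HDV}.
\end{itemize}

\subsection{Linear form of the equations and a second solution}
Set $D=\Omega^{-1}$, $N=DT$ and $\varphi=DF$. From the product rule
$\disc(XY)=(\disc X)Y_++X_-\disc Y$, eqs.~\eqref{eq:unit} are equivalent to
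\begin{equation}\label{eq:lin}
\disc D=-N_-\Sigma,\qquad \disc N=D_-L_T,\qquad \disc\varphi=D_-L_F\ .
\end{equation}
This system is linear and its coefficients act from the right. Solutions can
therefore be added, and multiplied from the left by any matrix which is
analytic at the point considered.

Besides $(\bar D,\bar N,\bar\varphi)$, the symmetric system has a second
solution. It is built from the integrals
\begin{equation}\label{eq:PiG}
\begin{aligned}
\Pi(s)&=\frac{s}{\pi}\int\frac{ds'}{s'(s'-s)}\,
\big(\bar\Omega_-^\tr\bar\Sigma\,\bar\Omega_+\big)(s'),\\
G(s)&=\frac{s}{\pi}\int\frac{ds'}{s'(s'-s)}\,
\frac{\big(\bar\Omega_-^\tr\bar\Sigma\,\bar F_+\big)(s')}{s'-q^2}
\end{aligned}
\end{equation}
over the unitarity cut, and reads
\begin{equation}\label{eq:second}
\tilde D=-\Pi\bar D,\qquad \tilde N=\bar\Omega^\tr-\Pi\bar N,\qquad
\tilde\varphi=(s-q^2)G-\Pi\bar\varphi\ .
\end{equation}
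For physical $s$ the poles of the integrand of $G$ at $s'=s$ and $s'=q^2$ lie
on the same side of the contour, so no pinch occurs when $q^2$ becomes real.

To verify that~\eqref{eq:second} is a solution, note that $\disc\bar\Omega$ is
real. Complex conjugation of~\eqref{eq:unit} then gives
$\disc\bar\Omega=\bar T_+\bar\Sigma\bar\Omega_-$, and hence
$\disc\bar\Omega^\tr=\bar\Omega_-^\tr\bar\Sigma\bar T_+$. The product rule
yields
\begin{equation}
\begin{aligned}
\disc\tilde D&=-\bar\Omega_-^\tr\bar\Sigma+\Pi_-\bar N_-\bar\Sigma
=-\tilde N_-\bar\Sigma,\\
\disc\tilde N&=\bar\Omega_-^\tr\bar\Sigma\bar T_+
-\bar\Omega_-^\tr\bar\Sigma\bar T_+-\Pi_-\bar D_-L_T=\tilde D_-L_T,\\
\disc\tilde\varphi&=\bar\Omega_-^\tr\bar\Sigma\bar F_+
-\bar\Omega_-^\tr\bar\Sigma\bar F_+-\Pi_-\bar D_-L_F=\tilde D_-L_F\ ,
\end{aligned}
\end{equation}
as required. The matrix $\Pi$ is symmetric and real-analytic, because its
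spectral function
$\bar\Omega_-^\tr(\bar\Sigma+2i\bar\Sigma\bar T_+\bar\Sigma)\bar\Omega_-$ is
both symmetric and hermitian. Substituting~\eqref{eq:second} now gives three
Wronskian-type identities,
\begin{equation}\label{eq:wronski}
\begin{gathered}
\tilde N^\tr\bar D-\bar N^\tr\tilde D=1,\qquad
\tilde N^\tr\bar N-\bar N^\tr\tilde N=0,\\
\tilde N^\tr\bar\varphi-\bar N^\tr\tilde\varphi=\bar F-(s-q^2)\bar N^\tr G\ .
\end{gathered}
\end{equation}
We shall need the projections on the neutral channel,
\begin{equation}\label{eq:uh}
u=\bar N\bn,\qquad \tilde u=\tilde N\bn,\qquad
h=\frac{\tilde u\cdot\bar\varphi-u\cdot\tilde\varphi}{s-q^2}
=\frac{\bar k_n}{s-q^2}-u\cdot G\ .
\end{equation}
By~\eqref{eq:lin} and property b), these three functions are analytic in a
neighbourhood of $J$, thresholds included. In particular $h$ has no pole at
$s=q^2$, since the neutral kaons have no Born term and $\bar k_n(q^2)=0$.

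\subsection{Omn\`es-Muskhelishvili representation with two kaon thresholds}
\label{sec:exact}
Let the vector $v$ solve the Fredholm equation
\begin{equation}\label{eq:fredholm}
\begin{gathered}
v(s)=u(s)+\frac1\pi\int_J ds'\,\cK(s,s')\,w(s')\,v(s'),\\
\cK(s,s')=\frac{u(s')\cdot\tilde u(s)-\tilde u(s')\cdot u(s)}{s'-s}\ .
\end{gathered}
\end{equation}
The scalar kernel $\cK$ is real, symmetric, independent of $\Delta$, and
analytic near $J\times J$. We define
\begin{equation}
\cH[x](s)=\frac1\pi\int_J ds'\,\frac{w(s')\,x(s')}{s'-s}
\end{equation}
and
\begin{equation}\label{eq:R}
R_1=1-\cH[v\tilde u^\tr],\quad R_2=\cH[vu^\tr],\quad r=\cH[vh],\quad
A=R_1-R_2\Pi\ .
\end{equation}
Provided $\det A$ has no zero, the solution with two thresholds is
\begin{equation}\label{eq:main}
\boxed{\ \begin{gathered}
\Omega=\bar\Omega\,A^{-1},\qquad T=\bar T+\Omega\,R_2\,\bar\Omega^\tr,\\
F=\bar F+(s-q^2)\,\Omega\,\big(r+R_2\,G\big)\ .
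\end{gathered}\ }
\end{equation}
To prove this, we rewrite~\eqref{eq:main} in the equivalent form
\begin{equation}\label{eq:comb}
\begin{gathered}
D=R_1\bar D+R_2\tilde D,\qquad N=R_1\bar N+R_2\tilde N,\\
\varphi=R_1\bar\varphi+R_2\tilde\varphi+(s-q^2)\,r\ .
\end{gathered}
\end{equation}
Eq.~\eqref{eq:fredholm} says that $v=R_1u+R_2\tilde u=N\bn$. We check the
required properties in turn.
\begin{itemize}
\item[{\bf 1)}] {\bf Cuts other than $J$:} There $R_1$, $R_2$ and $r$ are
analytic and $\Sigma=\bar\Sigma$, so eqs.~\eqref{eq:lin} hold by linearity.
Eq.~\eqref{eq:main} also shows directly that $T-\bar T$ and $F-\bar F$ have
only the unitarity cut. The integrals over the complex cuts of ref.~\cite{M}
need not be recomputed.

\item[{\bf 2)}] {\bf Unitarity on $J$:} Here $L_T=L_F=0$.
Using~\eqref{eq:wronski} and~\eqref{eq:uh},
\begin{equation}
\begin{aligned}
\disc N&=-w\,v\,\bn^\tr(\tilde N^\tr\bar N-\bar N^\tr\tilde N)=0,\\
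\disc D&=-w\,v\,\bn^\tr(\tilde N^\tr\bar D_+-\bar N^\tr\tilde D_+)-N\bar\Sigma
=-N(\bar\Sigma+w\,\bn\bn^\tr),\\
\disc\varphi&=-w\,v\,\big(\tilde u\cdot\bar\varphi-u\cdot\tilde\varphi
-(s-q^2)h\big)=0\ .
\end{aligned}
\end{equation}
These are eqs.~\eqref{eq:lin} with the phase space~\eqref{eq:Sigma}.

\item[{\bf 3)}] {\bf Symmetry of $T$:} We must show that $M=DN^\tr-ND^\tr$
vanishes. From $D=A\bar D$, $N=A\bar N+R_2\bar\Omega^\tr$ and the symmetry of
$\bar T$ and $\Pi$, one finds $M=R_1R_2^\tr-R_2R_1^\tr$. So $M$ is analytic off
$J$ and tends to zero at infinity. It is continuous up to $J$, because $w$ is
H\"older continuous and vanishes at both ends. On $J$,
$\disc M=-N\Sigma N^\tr+N\Sigma N^\tr=0$. Liouville's theorem gives $M=0$.

\item[{\bf 4)}] {\bf Soft photon and asymptotic limits:} $F-\bar F$ vanishes at
$s=q^2$, so eq.~\eqref{eq:low} holds. At infinity $R_1-1$, $R_2$ and $r$ are
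$O(1/s)$. Therefore $A\to1$, which leaves the Noether index unchanged, and
$r+R_2G\to0$.

\item[{\bf 5)}] {\bf Subtraction constants:} Changing the symmetric subtraction
constants by a vector $a$ adds $(s-q^2)\bar\Omega a$ to $\bar F$. This adds
$\Pi a$ to $G$, $\tilde u\cdot a$ to $h$, and hence $(1-A)a$ to $r+R_2G$. The
total change of $F$ is $(s-q^2)\Omega a$. The free parameters are thus those of
the symmetric problem, two for each isospin.
\end{itemize}

\subsection{Existence of the solution}\label{sec:exist}
The derivative of $\int_{4m^2}^{s_1}ds\,\sqrt{1-4m^2/s}$ with respect to $m^2$
is $-4\artanh\sqrt{1-4m^2/s_1}$. It follows that
\begin{equation}\label{eq:L1}
\int_J|w|\,ds\le4\Delta\,\artanh\sigma_c(s_1)\ .
\end{equation}
This is linear in $\Delta$, although $w$ itself reaches $O(\sqrt\Delta)$.
Eq.~\eqref{eq:fredholm} therefore has a unique solution, given by iteration, if
\begin{equation}\label{eq:conv}
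\max_{J\times J}|\cK|<\frac{\pi}{4\Delta\,\artanh\sigma_c(s_1)}\ .
\end{equation}
For the physical $\Delta$ and $\sqrt{s_1}<1.5$ GeV, the right-hand side exceeds
$200\ \hbox{GeV}^{-2}$. For orientation, at first order in $\bar T$ the kernel
is the difference quotient of the elastic amplitude $\bn\cdot\bar T\bn$.

The enhanced terms are all carried by the function
\begin{equation}\label{eq:delta}
\delta(s)=\sqrt{s_c/s-1}-\sqrt{s_n/s-1},\qquad
\disc\delta=\sigma_n-\sigma_c,\qquad |\delta|^2\le\frac{4\Delta}{|s|}\ ,
\end{equation}
with principal square roots. Indeed, at a fixed distance from the thresholds
both $\cH[1]$ and $\delta$ are $O(\Delta)$. Their difference is analytic around
the thresholds, so it is $O(\Delta)$ there too, by the maximum principle. If
$x$ is analytic near $J$, its difference quotient is bounded,
and~\eqref{eq:L1} gives, around the thresholds,
\begin{equation}\label{eq:Hx}
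\cH[x](s)=\delta(s)\,x(s)+O(\Delta),\qquad v=u+O(\Delta)\ .
\end{equation}
Elsewhere $\cH[x]$ is $O(\Delta)$ and falls like $1/s$. Hence
$A=1+O(\sqrt\Delta)$ uniformly in the cut plane.

For every input obeying a)--c), both~\eqref{eq:conv} and $\det A\ne0$ therefore
hold when $\Delta$ is small enough. At the physical $\Delta$ they are two
explicit conditions on the input, which we have not evaluated for the published
matrices. We show next that the enhanced terms by themselves produce no zero of
$\det A$ near the thresholds.

\section{Amplitudes in the threshold region}\label{sec:threshold}
\subsection{Closed form}
Let $\cal D$ be the disc of radius $0.05\ \hbox{GeV}^2$ centred at
$(s_c+s_n)/2$. Its real diameter $[s_a,s_b]$ covers
$966\le\sqrt s\le1016$ MeV. The disc contains neither $q^2$ nor any part of the
left-hand cut of $T$, which ends at $4m_K^2-4m_\pi^2$.
Inserting~\eqref{eq:Hx} into~\eqref{eq:R} gives, up to $O(\Delta)$,
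\begin{equation}
A=1-\delta\,u\,\bn^\tr\bar\Omega,\qquad R_2=\delta\,uu^\tr,\qquad
(s-q^2)(r+R_2G)=\delta\,u\,\bar k_n\ .
\end{equation}
In $\cal D$ the exact solution thus differs by $O(\Delta)$ from
\begin{equation}\label{eq:hat}
\hat T=\bar T+\frac{\delta\,\bar T\bn\,\bn^\tr\bar T}{1-\delta\tau},\qquad
\hat F=\bar F+\frac{\delta\,\bar k_n}{1-\delta\tau}\,\bar T\bn,\qquad
\tau=\bn\cdot\bar T\bn\ .
\end{equation}
The function $\chi$ has dropped out. These amplitudes correspond to the triple
$(\hat D,\bar N,\bar\varphi)$ with $\hat D=\bar D-\delta\,u\bn^\tr$, so they
are exactly unitary in $\cal D$. They have the algebraic structure known from
contact theories. They cannot replace~\eqref{eq:main} in the whole plane,
because $\hat F$ would inherit the left-hand cuts of $\bar T$.

Let $t_I$ be the symmetric $K\Kbar\to K\Kbar$ amplitudes, so that
$\tau=(t_0+t_1)/2$. Let $t_{\pi\eta}$ and $t_{\pi\pi}$ be the symmetric
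transition amplitudes to $K\Kbar$. In components,
\begin{equation}\label{eq:components}
\boxed{\ \begin{gathered}
\hat k_n=\frac{\sqrt2\,(\bar k^1-\bar k^0)}{2-\delta\,(t_0+t_1)},\\
\hat l=\bar l+\frac{\delta}{\sqrt2}\,t_{\pi\eta}\,\hat k_n,\qquad
\hat f=\bar f-\frac{\delta}{\sqrt2}\,t_{\pi\pi}\,\hat k_n\ .
\end{gathered}\ }
\end{equation}
The term proportional to $\bar k^0$ in $\hat l$ is the $a_0$--$f_0$ mixing. The
one proportional to $\bar k^1$ is the threshold shift within the isovector
channel. Each contains the large Born amplitude and, taken alone, violates
Low's theorem. The Born amplitude cancels in their sum, in line with the small
effects found in the models of refs.~\cite{AK,Oller}.

The denominator has no zero on the diameter, however large the scattering
lengths are. A zero would require
$\im(1/\tau_+)=\sigma_n-\sigma_c\ge-\sigma_c$. Unitarity of $\bar T$ gives
instead $\im(1/\tau_+)<-\sigma_c$, unless $t_{\pi\eta}$ and $t_{\pi\pi}$ vanish
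together. As the splitting grows from zero to $\Delta$, a zero can then enter
the cut disc only through its circumference, where $|\delta|\lesssim0.04$. This
is excluded if $|\tau|<20$ on the circumference. From now on we take
$1-\delta\tau\ne0$ in $\cal D$.

\subsection{Independence of the unknown $T$-matrix elements}\label{sec:indep}
Isospin is also broken by $\pi^0$--$\eta$ mixing, by the pion mass difference,
in the left-hand cuts and at short distances. We now show that none of these
effects is enhanced at the thresholds.

Let $T$ and $F$ be the true amplitudes, with any number of two-body channels
and no isospin constraint. Photons are kept only in the meson masses. On the
diameter we write $F_\pm=V+X_\pm$, where $V$ has no unitarity cut and contains
the $\rho$-exchange cuts which cross $\cal D$. Similarly
$\hat F_\pm=\bar V+\hat X_\pm$. The same $\bar V$ serves for $\bar F$ and
$\hat F$, because $\bar k_n$ has no such cut. We assume the following.
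\begin{itemize}
\item[{\bf i)}] $T$ and $X$ are analytic in the two half-discs and H\"older
continuous up to their boundaries. They obey unitarity on the diameter with
the phase space $\Sigma_t=\Sigma+\Sigma'$. The matrix $\Sigma'$ accounts for
mass differences in the other channels and is analytic in $\cal D$.
\item[{\bf ii)}] The differences $T-\hat T$ and $X-\hat X$ are bounded by
$\eps$ \emph{on the circumference}. The same bound holds for $\Sigma'$ in
$\cal D$ and for a H\"older norm of $V-\bar V$.
\item[{\bf iii)}] Define the total phase by
$\det(1+2i\Sigma_tT_+)=e^{2i\theta}$, and $\hat\theta$ likewise from $\hat T$
and $\Sigma$. The variation of $\theta-\hat\theta$ between $s_a$ and $s_b$ is
less than $\pi/2$ in modulus.
\end{itemize}
Then, for $\eps$ small enough,
\begin{equation}\label{eq:stability}
\|T_+-\hat T_+\|+\|F_+-\hat F_+\|\le C\,\eps
\end{equation}
on any closed interval inside the diameter, \emph{thresholds included}. The
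constant $C$ depends on the interval, on the symmetric amplitudes and on
$\min|1-\delta\tau|$. It stays bounded as $\Delta\to0$.

Since $\delta=O(\Delta)$ on the circumference, condition ii) with
$\eps=O(m_d-m_u)$ is the usual assumption that isospin breaking is a
first-order effect away from thresholds. Condition iii) says that the breaking
creates no additional resonance. It cannot be omitted, because a very narrow
state would be invisible on the circumference. The proof
of~\eqref{eq:stability} has four steps.

\begin{itemize}
\item[{\bf 1)}] {\bf A matrix with no cut:} Let
$\Lambda=\delta\,\bn\bn^\tr\pm i\Sigma'$ in the upper and lower half-disc
respectively, so that $\disc\Lambda=\Sigma_t-\bar\Sigma$. Define
\begin{equation}
\begin{gathered}
D'=\bar D-\bar N\Lambda,\qquad \tilde D'=\tilde D-\tilde N\Lambda,\\
P=D'T-\bar N,\qquad Q=\tilde N-\tilde D'T\ .
\end{gathered}
\end{equation}
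One has $\disc D'=-\bar N\Sigma_t$ and $\disc\tilde D'=-\tilde N\Sigma_t$.
Unitarity reads $T_+=T_-{\cal S}$, where ${\cal S}=1+2i\Sigma_tT_+$ has the
inverse $1-2i\Sigma_tT_-$. Substitution gives $P_+=P_-{\cal S}$ and
$Q_+=Q_-{\cal S}$. Thus $Z=PQ^{-1}$ has no cut in $\cal D$.

\item[{\bf 2)}] {\bf Absence of poles:} For $T=\hat T$ and $\Sigma'=0$ one finds
$P=0$ and
$Q=\hat Q=\bar\Omega^\tr(1-\delta\,\bn\bn^\tr\bar T)^{-1}$, which is
invertible. By ii), on the circumference $P=O(\eps)$ and
$d\equiv\det Q/\det\hat Q=1+O(\eps)$. On the diameter
$d_+=d_-e^{2i(\theta-\hat\theta)}$. Let $\omega$ be a Cauchy integral with
$\disc\omega=\theta-\hat\theta$, the density being continued slightly beyond
the diameter. Then $d\,e^{-\omega}$ is analytic in $\cal D$. We apply the
argument principle along the two half-circles, over which the variations of
$\omega$ add up to $-2i[\theta-\hat\theta]_{s_a}^{s_b}$. The number of zeros is
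\begin{equation}
\frac1\pi\big[\theta-\hat\theta\,\big]_{s_a}^{s_b}+O(\eps)\ .
\end{equation}
By iii) this integer vanishes. So $Z$ is analytic in $\cal D$, and the maximum
principle gives $Z=O(\eps)$ in the whole disc.

\item[{\bf 3)}] {\bf The $T$-matrix:} The relation $P=ZQ$ reads $D_ZT=N_Z$,
with
\begin{equation}
D_Z=D'+Z\tilde D'=\hat D+O(\eps),\qquad N_Z=\bar N+Z\tilde N=\bar N+O(\eps)\ .
\end{equation}
Since $\det\hat D=(1-\delta\tau)\det\bar D$ has no zero, $T=\hat T+O(\eps)$.

\item[{\bf 4)}] {\bf The radiative amplitudes:} From $\disc D_Z=-N_Z\Sigma_t$
and unitarity we get $\disc(D_ZF)=0$, and likewise $\disc(\hat D\hat F)=0$.
The function $Y=D_ZX-\hat D\hat X$ is analytic in the half-discs, is $O(\eps)$
on the circumference, and satisfies
\begin{equation}
\disc Y=N_Z\Sigma_tV-\bar N\Sigma\bar V\ .
\end{equation}
This discontinuity is $O(\eps)$. So is its H\"older norm on interior intervals,
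by ii) and Cauchy's estimates for $Z$ and $\Sigma'$. Here we use that the
H\"older norm of $\Sigma$, with exponent at most $1/2$, is bounded uniformly in
$\Delta$. Cauchy's formula expresses $Y$ as an integral over the circumference
plus an integral of $\disc Y$. The latter is bounded by the H\"older norm of
its density (Plemelj-Privalov theorem~\cite{Musk}). Hence $Y=O(\eps)$ on
interior intervals, and $X=\hat X+O(\eps)$ there. This
proves~\eqref{eq:stability}.
\end{itemize}

\subsection{Coulomb interaction}\label{sec:coulomb}
Photon exchange between the charged kaons is not covered by this argument. It
is singular at $s_c$ and produces the narrow kaonium states~\cite{KLS,Beygi}.
We treat it separately, at leading order in the kaon velocities. In this
subsection
\begin{equation}
\kappa=\sqrt{s_c/s-1},\qquad \kappa_q=-i\sigma_c(q^2)\simeq-0.249\,i\ ,
\end{equation}
so that $\kappa=-i\sigma_c$ above threshold.

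In the non-relativistic theory the strong vertices are point-like and
\begin{equation}\label{eq:NR}
\hat F-B\bc=\hat T\,\big[\,I_0\,\bc+(s-q^2)\,U\,\big],\qquad
I_0=\frac{2eg}{3}\,\frac{(\kappa_q-\kappa)(2\kappa_q+\kappa)}{\kappa_q+\kappa}\ .
\end{equation}
Here $U$ collects the gauge invariant contact terms, and $I_0$ is the
non-relativistic limit of the kaon loop~\cite{AI}, with $\disc I_0=\sigma_cB$.
Coulomb ladders act in two places. Between two strong vertices they add to the
$K^+K^-$ loop the known function~\cite{Bethe,KR}
\begin{equation}\label{eq:deltaC}
\delta_C=-\alpha\Big[\log\kappa+\psi\Big(1-\frac{\alpha}{2\kappa}\Big)
+\hbox{const}\Big]\ ,
\end{equation}
where $\psi$ is the digamma function. The constant is an ordinary $O(\alpha)$
short-distance effect which is not determined here. Between the $\phi$ vertex
and the first strong vertex the ladders replace $I_0$ by a function $I_C$. This
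is derived to all orders in $\alpha$ in appendix~\ref{sec:loop}. To first
order,
\begin{equation}\label{eq:IC}
\begin{aligned}
I_C-I_0=\frac{\alpha\,eg}{3}\bigg[&
\frac{6\kappa_q^2-2\kappa^2}{\kappa_q^2-\kappa^2}
\log\frac{\kappa_q+\kappa}{2\kappa}
-\frac{4\kappa_q^2}{\kappa_q^2-\kappa^2}
\log\frac{\kappa_q+\kappa}{2\kappa_q}\\
&-\frac{3\kappa_q+\kappa}{\kappa_q+\kappa}\bigg]\ .
\end{aligned}
\end{equation}
Replacing $\hat T$ by $(1-\delta_C\hat T\bc\bc^\tr)^{-1}\hat T$ and $I_0$ by
$I_C$ in~\eqref{eq:NR}, and eliminating $U$, we find
\begin{equation}\label{eq:lC}
l_C=\hat l+(\hat T\bc)_{\pi\eta}\;
\frac{I_C-I_0+\delta_C\,(\hat k_c-B)}{1-\delta_C\;\bc\cdot\hat T\bc}\ .
\end{equation}
The correction vanishes at $s=q^2$, as Low's theorem demands.

Above the threshold the term~\eqref{eq:IC} is real while $I_0$ is imaginary, so
to first order it only rotates the loop function. At $\sqrt s=990$ MeV, for
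instance, $I_0\simeq-0.21\,i\,eg$ and $I_C-I_0\simeq0.010\,eg$. In these
formulae $g$ is the short-distance coupling. The $\phi\to K^+K^-$ width
contains the factor $1+\pi\alpha/2\sigma_c(q^2)$ (see e.g.~\cite{BELP}), so $g$
is about 2\% smaller than the value extracted without it.

\section{Comparison with experiment}\label{sec:exp}
We now derive consequences of eqs.~\eqref{eq:components} which hold for any
symmetric $T$-matrices, left-hand cuts and subtraction constants. They concern
the enhanced effect of the mass splitting. The remainder
in~\eqref{eq:stability} and the Coulomb term~\eqref{eq:lC} come in addition.

Let $W_j(E)$ be the differential branching fraction into channel $j$ at
$E=\sqrt s$. Its $S$-wave part is~\cite{M}
\begin{equation}\label{eq:W}
W^S_j={\cal N}\,\sigma_j\,|F_j|^2,\qquad
{\cal N}=\frac{(q^2-s)\sqrt s}{192\pi^3q^3\,\Gamma_\phi}\ .
\end{equation}

\subsection{The $\phi\to\gamma K^0\Kbar^0$ mode}
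For $s\ge s_n$ one has $\delta=-i(\sigma_c-\sigma_n)$, and therefore
\begin{equation}
1-\delta\tau=\frac{1+\zeta S_n}{1+\zeta},\qquad
\zeta=\frac{\sigma_c-\sigma_n}{\sigma_c+\sigma_n},\qquad
S_n=1+2i\sigma_c\tau\ .
\end{equation}
The quantity $S_n$ is the average of the elastic $K\Kbar$ $S$-matrix elements
for $I=0$ and $I=1$, whose moduli are the inelasticities $\eta_0,\eta_1\le1$.
Since $0<\zeta\le1$,
\begin{equation}\label{eq:lower}
|\hat k_n|\ \ge\ \frac{1+\zeta}{1+\frac12\zeta\,(\eta_0+\eta_1)}\,|\bar k_n|
\ \ge\ |\bar k_n|\ .
\end{equation}
Integrating the symmetric amplitude $\bar k_n$ over the physical phase space
thus gives a lower bound on the rate. KLOE has set the limit~\cite{KLOEKK}
\begin{equation}\label{eq:limit}
{\cal B}_n\equiv{\cal B}(\phi\to\gamma K^0\Kbar^0)<1.9\cdot10^{-8}\qquad
(90\%\ \hbox{C.L.})\ .
\end{equation}
Any pair of symmetric fits to the $\pi^0\eta$ and $\pi^0\pi^0$ spectra must
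then satisfy
\begin{equation}
\frac12\int_{2m_{K^0}}^{q}dE\ {\cal N}\,\sigma_n\,|\bar k^1-\bar k^0|^2
<1.9\cdot10^{-8}\ .
\end{equation}
This constraint links the subtraction constants of refs.~\cite{M}
and~\cite{HDV}, which were fitted independently.

\subsection{A bound on the $\pi^0\eta$ spectrum and the last KLOE bins}
The square root of $W_{\pi\eta}$ is a norm on the set of partial waves, and
only the $S$-wave is modified. Unitarity of $\bar T$ gives
$\sigma_{\pi\eta}\sigma_c|t_{\pi\eta}|^2\le1/4$. The triangle inequality
and~\eqref{eq:components} then yield, for $s>s_n$,
\begin{equation}\label{eq:pointwise}
\Big(\sqrt{W_{\pi\eta}}-\sqrt{\bar W_{\pi\eta}}\Big)^2
\le{\cal N}\sigma_{\pi\eta}\,|\hat l-\bar l|^2
\le\frac{(\sigma_c-\sigma_n)^2}{8\,\sigma_c\sigma_n}\;W_{K^0\Kbar^0}\ .
\end{equation}
The shape of $W_{K^0\Kbar^0}$ has not been measured. It is not needed, because
the weight in front of it is integrable. Write the charged and neutral kaon
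momenta as $p_c=\sqrt\Delta\cosh x$ and $p_n=\sqrt\Delta\sinh x$. Then
$\zeta=e^{-2x}$ and $dE=4p_np_c\,dx/E$, so that
\begin{equation}
\int_{2m_{K^0}}^{E_1}dE\,\frac{(\sigma_c-\sigma_n)^2}{8\sigma_c\sigma_n}
=\int_0^{x(E_1)}dx\,\frac{\Delta\,e^{-2x}}{2E}
\le\frac{\Delta\,(1-\zeta(E_1))}{8m_{K^0}}\ .
\end{equation}
The Cauchy-Schwarz inequality now gives, for any $E_1\le q$,
\begin{equation}\label{eq:bound}
\boxed{\ \int_{2m_{K^0}}^{E_1}dE\,
\Big|\sqrt{W_{\pi\eta}}-\sqrt{\bar W_{\pi\eta}}\Big|\ \le\
\bigg[\frac{\Delta\,(1-\zeta(E_1))}{8m_{K^0}}\;{\cal B}_n\bigg]^{1/2}.\ }
\end{equation}
The same bound holds for $\pi^0\pi^0$ with the right-hand side divided by
$\sqrt3$, since this mode carries one third of the isoscalar rate.

The last KLOE bin is centred at $996.47$ MeV and is $6.35$ MeV wide. Its
content is $W_{\pi\eta}=(1.51\pm0.32)\cdot10^{-7}\ \hbox{MeV}^{-1}$ (table 5 of
ref.~\cite{KLOE}). A portion of $4.42$ MeV, or 70\% of the bin, lies above the
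neutral threshold, and $\zeta=0.249$ at the upper edge. Averaging over this
portion and using~\eqref{eq:limit}, we obtain
\begin{equation}
\Big\langle\,\Big|\sqrt{W_{\pi\eta}}-\sqrt{\bar W_{\pi\eta}}\Big|\,\Big\rangle
<0.27\cdot10^{-4}\ \hbox{MeV}^{-1/2}\ .
\end{equation}
The measured value is
$\sqrt{W_{\pi\eta}}=(3.9\pm0.4)\cdot10^{-4}\ \hbox{MeV}^{-1/2}$. The bound is
7\% of this value and two thirds of its error. Above the neutral threshold, the
kaon mass splitting and the $a_0$--$f_0$ mixing that it induces are therefore
too small to account for a significant discrepancy.

This bound does not cover the rest of that bin, nor the preceding one, because
$k_n$ cannot be measured below its threshold. There the effect has to be
evaluated from~\eqref{eq:components} and~\eqref{eq:lC} with specific symmetric
amplitudes.

We end with an estimate, which is not a bound, of the two cusps. By unitarity,
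the strength of the cusp of $l$ at each threshold is proportional to the
corresponding kaon amplitude at that point. Taking $k_n$ to fall linearly to
its zero at $q^2$, eq.~\eqref{eq:W} gives
${\cal B}_n\simeq1.0\cdot10^{-6}\,|k_n(s_n)|^2$, that is
$|k_n(s_n)|\lesssim0.14$. The scale of $k_c(s_c)$ is set by the Born value
$2eg\simeq2.7$. The neutral cusp should thus be weaker by an order of
magnitude, which supports the expectation expressed in ref.~\cite{M}.

\section{Summary and conclusions}
We have extended the Omn\`es representations of the $\phi$ radiative decays to
unequal kaon masses. The solution~\eqref{eq:main} couples the isovector and
isoscalar channels, has a symmetric $T$-matrix, and satisfies unitarity and
Low's theorem exactly. It keeps the left-hand discontinuities and the
subtraction constants of the symmetric problem. It exists for small splittings,
and for the physical one under the two explicit conditions of
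sec.~\ref{sec:exist}. The construction also applies at $q^2=0$, that is to
$\gamma\gamma\to\pi^0\eta$.

Near the thresholds the solution reduces to eqs.~\eqref{eq:components}. Under
the conditions of sec.~\ref{sec:indep}, the true amplitudes differ from these
only at first order in isospin breaking. The six-channel $T$-matrix therefore
need not be known in order to control the enhanced terms. The singular Coulomb
terms are given by~\eqref{eq:lC} at leading non-relativistic order.

The mass splitting acts on $\phi\to\gamma\pi^0\eta$ only through the
$\phi\to\gamma K^0\Kbar^0$ amplitude, which leads to the
inequalities~\eqref{eq:lower} and~\eqref{eq:bound}. Whether isospin breaking
improves the description of the KLOE point between the two thresholds remains
open. It can be decided by a combined fit of the $\pi^0\eta$ and $\pi^0\pi^0$
spectra using the formulae given here.

\appendix
\section{Kaon loop with Coulomb exchange}\label{sec:loop}
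We use the Coulomb Green function method familiar from radiative capture (see
e.g.~\cite{RFHP}). In units where $m_{K^+}=1$, the relative motion of the kaons
has the Hamiltonian $p^2-\alpha/r$. The $\phi$ creates the pair at $r=0$ in a
$P$-wave of energy $-\kappa_q^2$. The photon is emitted through the electric
dipole operator. The first strong vertex then acts at $r=0$ on an $S$-wave of
energy $-\kappa^2$.

Each of the two propagators has one end at the origin. It is therefore
proportional to the decaying radial solution, normalised at $r\to0$ in an
energy independent way. For $\kappa>\alpha/2$ these solutions are
\begin{equation}
\begin{gathered}
y^S_\kappa(r)=r\int_\kappa^\infty dx\,e^{-xr}\mu_\kappa(x),\qquad
\mu_\kappa(x)=\Big(\frac{x+\kappa}{x-\kappa}\Big)^{\alpha/2\kappa},\\
y^P_\kappa=\Big(-\frac{d}{dr}+\frac1r-\frac\alpha2\Big)y^S_\kappa\ ,
\end{gathered}
\end{equation}
with $y^S\to1$ and $ry^P\to1$ at the origin. The $S$-wave equation follows from
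$(x^2-\kappa^2)\mu_\kappa'=-\alpha\mu_\kappa$ after an integration by parts.
The operator in $y^P$ is the usual Coulomb raising operator. Physical values of
$\kappa$ and $\kappa_q$ are reached by analytic continuation.

The dipole amplitude is proportional to the photon energy times the radial
matrix element of $r$. Its normalisation is fixed by the case $\alpha=0$. Using
$ry^P_\kappa=r^2\int_\kappa^\infty dx\,(x-\alpha/2)e^{-xr}\mu_\kappa(x)$, we
obtain
\begin{equation}\label{eq:ICall}
\begin{gathered}
I_C=\frac{2eg}{3}(\kappa_q^2-\kappa^2)\,{\cal M},\\
{\cal M}=\int_0^\infty dr\,r\,y^S_\kappa\,y^P_{\kappa_q}
=6\int_{\kappa_q}^\infty dx\int_\kappa^\infty dx'\,
\frac{(x-\alpha/2)\,\mu_{\kappa_q}(x)\,\mu_\kappa(x')}{(x+x')^4}\ .
\end{gathered}
\end{equation}
This integral converges, so no counterterm is needed.

To expand in $\alpha$ we need one integral, obtained by parts,
\begin{equation}
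j(\kappa,z)\equiv\frac1\kappa\int_\kappa^\infty\frac{dx}{(x+z)^2}
\log\frac{x+\kappa}{x-\kappa}
=\frac{2}{z^2-\kappa^2}\log\frac{\kappa+z}{2\kappa}\ .
\end{equation}
In each term of~\eqref{eq:ICall} we integrate first over the variable which
carries no logarithm. This gives
\begin{equation}
\begin{aligned}
{\cal M}=\frac{2\kappa_q+\kappa}{(\kappa_q+\kappa)^2}
+\frac\alpha2\Big[&-\frac{1}{(\kappa_q+\kappa)^2}
+(2+\kappa\,\partial_\kappa)\,j(\kappa_q,\kappa)\\
&+(1-\kappa_q\partial_{\kappa_q})\,j(\kappa,\kappa_q)\Big]+O(\alpha^2)\ .
\end{aligned}
\end{equation}
The first term reproduces $I_0$, and the second gives eq.~\eqref{eq:IC}. As a
check, the coefficient of $-\alpha\log\kappa$ in~\eqref{eq:IC} is
$2eg\,(\kappa_q^2-\kappa^2/3)/(\kappa_q^2-\kappa^2)$. This is the
non-relativistic Born amplitude, as unitarity and~\eqref{eq:deltaC} require.

\begin{thebibliography}{99}
\bibitem{DHS} I.~Danilkin, M.~Hoferichter and P.~Stoffer,
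Phys. Lett. B 820 (2021) 136502.
\bibitem{DDV} O.~Deineka, I.~Danilkin and M.~Vanderhaeghen, arXiv:2410.12894.
\bibitem{M} B.~Moussallam, arXiv:2107.14147.
\bibitem{Low} F.~E.~Low, Phys. Rev. 110 (1958) 974.
\bibitem{LM} J.~Lu and B.~Moussallam, arXiv:2002.04441.
\bibitem{KLOE} F.~Ambrosino et al. (KLOE), Phys. Lett. B 681 (2009) 5,
arXiv:0904.2539.
\bibitem{HDV} B.-L.~Hoid, I.~Danilkin and M.~Vanderhaeghen, arXiv:2602.15100.
\bibitem{ADS} N.~N.~Achasov, S.~A.~Devyanin and G.~N.~Shestakov,
Phys. Lett. B 88 (1979) 367.
\bibitem{CK} F.~E.~Close and A.~Kirk, Phys. Lett. B 515 (2001) 13.
\bibitem{AK} N.~N.~Achasov and A.~V.~Kiselev, Phys. Lett. B 534 (2002) 83.
\bibitem{Oller} J.~A.~Oller, Nucl. Phys. A 714 (2003) 161.
\bibitem{HKP} C.~Hanhart, B.~Kubis and J.~R.~Pel\'aez,
Phys. Rev. D 76 (2007) 074028.
\bibitem{Dong} X.-K.~Dong, F.-K.~Guo, C.~Hanhart, T.~Ji and U.-G.~Mei{\ss}ner,
arXiv:2608.16266.
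\bibitem{AM} M.~Albaladejo and B.~Moussallam, arXiv:1702.04931.
\bibitem{CCR} G.~Colangelo, M.~Cottini and J.~Ruiz de Elvira, arXiv:2511.08680.
\bibitem{DF} R.~F.~Dashen and S.~C.~Frautschi, Phys. Rev. 135 (1964) B1190.
\bibitem{Hanhart} C.~Hanhart, Phys. Lett. B 715 (2012) 170.
\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin and N.~A.~Slavnov,
Int. J. Mod. Phys. B 4 (1990) 1003.
\bibitem{Musk} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}
(Noordhoff, Groningen, 1953).
\bibitem{KLS} S.~Krewald, R.~H.~Lemmer and F.~P.~Sassen,
Phys. Rev. D 69 (2004) 016003.
\bibitem{Beygi} A.~Beygi, arXiv:2610.04120.
\bibitem{AI} N.~N.~Achasov and V.~N.~Ivanchenko, Nucl. Phys. B 315 (1989) 465.
\bibitem{Bethe} H.~A.~Bethe, Phys. Rev. 76 (1949) 38.
\bibitem{KR} X.~Kong and F.~Ravndal, Nucl. Phys. A 665 (2000) 137.
\bibitem{BELP} A.~Bramon, R.~Escribano, J.~L.~Lucio and G.~Pancheri,
arXiv:hep-ph/0003273.
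\bibitem{KLOEKK} F.~Ambrosino et al. (KLOE), Phys. Lett. B 679 (2009) 10.
\bibitem{RFHP} E.~Ryberg, C.~Forss\'en, H.-W.~Hammer and L.~Platter,
Phys. Rev. C 89 (2014) 014325.
\end{thebibliography}

\end{document}
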